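\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cent}{C}
\DeclareMathOperator{\HomLie}{HomLie}

\newcommand{\K}{\mathbb K}
\newcommand{\id}{\operatorname{id}}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\hh}{\mathfrak h}
\newcommand{\uln}{\underline n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{\Large\bfseries Simple Hom--Lie algebras with a bijective twisting map}
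\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study finite-dimensional simple anticommutative algebras with a bijective
Hom--Lie structure, assuming neither the Jacobi identity nor multiplicativity.
Over an algebraically closed field of characteristic not \(2\) or \(3\), those
with a non-zero invariant form are exactly the cyclic twists of direct sums of
simple quadratic Lie algebras.  The twisting map is an automorphism up to
scalars, unless the summands are \(\mathfrak{sl}_2\) or Hamiltonian algebras in
two variables.  In characteristic zero this gives an explicit list and an
analogue of Cartan's criterion.  Without an invariant form the picture is
entirely different.  Over any field and in every dimension \(n\geqslant7\), we
construct simple Hom--Lie algebras with a bijective twisting map that are not
isotopic to any Lie algebra and depend on \(\lfloor(n-7)/2\rfloor^2\)
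parameters.
\end{abstract}

\section{Introduction}

Let \(A\) be a finite-dimensional anticommutative algebra over a field \(\K\).
A linear map \(\varphi\colon A\to A\) is a \emph{Hom--Lie structure}, or
\emph{twisting map}, if
\[
 [[x,y],\varphi(z)]+[[y,z],\varphi(x)]+[[z,x],\varphi(y)]=0
 \qquad(x,y,z\in A).
\]
These maps form a vector space \(\HomLie(A)\), and \((A,\varphi)\) is called a
\emph{Hom--Lie algebra}.  It is \emph{multiplicative} if \(\varphi\) preserves
the bracket.  The notion is due to Hartwig, Larsson and Silvestrov~\cite{HLS}
and to Makhlouf and Silvestrov~\cite{MS}.

The counterpart of the Killing--Cartan problem is to find all pairs
\((A,\varphi)\) with \(A\) simple and \(\varphi\) bijective.  Some condition on
\(\varphi\) is necessary, because \(\varphi=0\) is a Hom--Lie structure on every
algebra.  When \(A=[A,A]\), simplicity is equivalent to the absence of
non-trivial \(\varphi\)-stable ideals (Lemma~\ref{lem:maximal}).

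Two special cases have been settled.  The first is that in which \(A\) is a Lie
algebra.  After work of Xie, Jin and Liu~\cite{XJL} and of Makhlouf and
Zusmanovich~\cite{MZ}, it was completed in characteristic not \(2\) or \(3\) by
Sun, Zhang and Zhu~\cite{SZZ}: non-scalar structures occur only on
\(\mathfrak{sl}_2\) and on the Zassenhaus algebras.  The second is the
multiplicative case, treated by Chen and Han~\cite{CH} over \(\mathbb C\) and by
El Kharraf~\cite{EK} over other fields.  There \(A\) is a sum of simple Lie
algebras, twisted by an automorphism in the manner of Yau~\cite{Yau}.  Hom--Lie
algebras with a symmetric invariant form have also been studied.  Their
structure theory has been developed for twisting maps that are multiplicative
\cite{BM} or lie in the centroid \cite{GSS}.

These hypotheses exclude the examples from which the subject arose.  For
instance, if \(q\) is a root of unity of odd order \(n>3\), the \(q\)-Witt
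algebra of~\cite{HLS} has a quotient with basis \(e_i\),
\(i\in\mathbb Z/n\mathbb Z\), in which \([e_i,e_j]=(q^i-q^j)e_{i+j}\) and
\(\varphi(e_i)=(1+q^i)e_i\).  It is neither Lie nor multiplicative.  In this
paper we drop both hypotheses.

An \emph{invariant form} on \(A\) is a bilinear form \(\kappa\) such that
\[
 \kappa([x,y],y)=0\qquad(x,y\in A).
\]
For symmetric \(\kappa\), this is the usual identity
\(\kappa([x,y],z)=\kappa(x,[y,z])\).  We do not require \(\kappa\) to be
symmetric, non-degenerate, or related to \(\varphi\).  A Lie algebra is
\emph{quadratic} if it has a non-degenerate symmetric invariant form.

An \emph{isotopy} \(\psi\colon A\to A'\) is a linear bijection for which there
is a linear bijection \(\hat\psi\) with
\([\psi x,\psi y]=\hat\psi[x,y]\) for all \(x,y\).  This is Albert's
notion~\cite{Albert}, with the same map in both arguments.  If \(\psi\) is an
isotopy of a Lie algebra \(L\) onto itself, let \(L^\psi\) be the space \(L\)
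with the bracket \(\psi[x,y]\).

\begin{theorem}\label{thm:main}
Let \(\K\) be algebraically closed with \(\operatorname{char}\K\neq2,3\).  Let
\(A\) be a finite-dimensional simple anticommutative algebra with a non-zero
invariant form, and let \(\varphi\in\HomLie(A)\) be bijective.  Then
\[
 (A,\varphi)\simeq(L^\psi,\psi),\qquad
 L=\bigoplus_{i\in\mathbb Z/m\mathbb Z}S_i,
\]
where \(m\geqslant1\), the \(S_i\) are simple quadratic Lie algebras, and
\(\psi\) is a direct sum of isotopies \(\psi_i\colon S_i\to S_{i+1}\).  The pair
\((L,\psi)\) is unique up to isomorphism, and every such pair occurs.  Moreover,
one of the following holds.
\begin{enumerate}
\item[\textup{(i)}] Every \(S_i\) is isomorphic to \(\mathfrak{sl}_2\).  The
\(\psi_i\) may then be arbitrary linear bijections.
\item[\textup{(ii)}] The characteristic is positive, and every \(S_i\) is a
Hamiltonian algebra in two variables.
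\item[\textup{(iii)}] Every \(\psi_i\) is a non-zero scalar multiple of an
isomorphism of Lie algebras.
\end{enumerate}
\end{theorem}

The algebras in (ii) are specified in Section~\ref{sec:simple}.  Some of them do
have isotopies that are not multiples of isomorphisms
(Remark~\ref{rem:block}); we do not list all of these isotopies.  In
characteristic zero the classification is explicit, and the existence of a form
characterises the algebras that come from Lie theory.

\begin{corollary}\label{cor:cartan}
Let \(\K\) be algebraically closed of characteristic zero, let \(A\) be a
finite-dimensional simple anticommutative algebra, and let
\(\varphi\in\HomLie(A)\) be bijective.  The following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] \(A\) has a non-zero invariant form.
\item[\textup{(b)}] \(A\) is isotopic to a Lie algebra.
\item[\textup{(c)}] \((A,\varphi)\simeq(L^\psi,\psi)\), where \(L=S^m\) for a
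simple Lie algebra \(S\) and
\[
 \psi(x_1,\ldots,x_m)=(\psi_mx_m,\psi_1x_1,\ldots,\psi_{m-1}x_{m-1}).
\]
Here \(\psi_i\in\GL(S)\) if \(S\simeq\mathfrak{sl}_2\), and
\(\psi_i\in\K^\times\operatorname{Aut}(S)\) otherwise.
\end{enumerate}
\end{corollary}

One might hope that the remaining simple Hom--Lie algebras form a short list of
\(q\)-Witt algebras and small exceptions.  Our second theorem shows that they do
not.  Call \((X,Y,v)\) a \emph{cyclic triple of size \(k\)} if
\(X\in\End(\K^k)\), \(Y\in\GL_k(\K)\), and \(v\in\K^k\) lies in no proper
subspace stable under \(X\) and \(Y\).

\begin{theorem}\label{thm:families}
Let \(\K\) be any field.  For each \(n\geqslant7\) and each cyclic triple
\((X,Y,v)\) of size \(k=\lfloor(n-7)/2\rfloor\), there is an \(n\)-dimensional
anticommutative algebra \(A_n(X,Y,v)\) with the following properties.
\begin{enumerate}
\item[\textup{(i)}] It is absolutely simple and has a bijective Hom--Lie
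structure.
\item[\textup{(ii)}] It is not isotopic to any Lie algebra.
\item[\textup{(iii)}] \(A_n(X,Y,v)\simeq A_n(X',Y',v')\) as algebras if and only
if \((X',Y',v')=(gXg^{-1},gYg^{-1},gv)\) for some \(g\in\GL_k(\K)\).
\end{enumerate}
In particular, these algebras include a pairwise non-isomorphic family indexed
by \(\GL_k(\K)\).
\end{theorem}

Thus a classification of all simple Hom--Lie algebras with a bijective twisting
map would have to contain that of cyclic triples of all sizes, and its number of
parameters would grow at least quadratically with the dimension.

The proof of Theorem~\ref{thm:main} starts from the observation that an
invariant form turns the Hom--Jacobi identity into a first Bianchi identity.
The pair symmetry of curvature tensors then produces a Lie bracket on \(A\).  We
use the theorem of Sun, Zhang and Zhu to split this Lie algebra into simple
ideals, and a two-dimensional torus to control their isotopies.
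Theorem~\ref{thm:families} is proved by an explicit construction on the dual
space.

All algebras below are finite-dimensional and satisfy \([x,x]=0\).  An algebra
is \emph{perfect} if \(A=[A,A]\), and simple algebras are understood to be
non-zero and perfect.  Angle brackets denote linear span, and \(\Cent_G(X)\) is
the centraliser of \(X\) in \(G\).  In
Sections~\ref{sec:general}--\ref{sec:simple}, the field is algebraically closed
of characteristic not \(2\) or \(3\).

Section~\ref{sec:general} recovers the Lie bracket.
Sections~\ref{sec:perfect} and~\ref{sec:simple} deal with isotopies of perfect
and of simple Lie algebras.  Section~\ref{sec:families} constructs the new
families, and Section~\ref{sec:proofs} assembles the proofs of the main results.

\section{General results on Hom--Lie algebras}\label{sec:general}

\subsection{Ideals and twists}

\begin{lemma}\label{lem:maximal}
Let \(A\) be perfect and let \(\varphi\in\HomLie(A)\).  Then every maximal ideal
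\(I\) of \(A\) satisfies \(\varphi(I)\subseteq I\).
\end{lemma}

\begin{proof}
For \(z\in I\), the Hom--Jacobi identity gives \([[A,A],\varphi z]\subseteq I\).
Hence the image of \(\varphi z\) is central in the simple algebra \(A/I\), and
so is zero.
\end{proof}

If \(\psi\colon A\to A'\) is an isotopy and \(\kappa'\) is an invariant form on
\(A'\), then \((u,z)\mapsto\kappa'(\hat\psi u,\psi z)\) is an invariant form on
\(A\).  The existence of a non-zero invariant form is therefore preserved by
isotopy.  Note that the identity map is an isotopy from \(L\) to \(L^\psi\).

\begin{lemma}\label{lem:twist}
Let \(L=\bigoplus_{i\in\mathbb Z/m\mathbb Z}S_i\) be a direct sum of simple Lie
algebras, and let \(\psi\) be a direct sum of isotopies \(S_i\to S_{i+1}\).
Then \(L^\psi\) is simple and \(\psi\in\HomLie(L^\psi)\).
\end{lemma}

\begin{proof}
The first term of the Hom--Jacobi identity in \(L^\psi\) is
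\(\psi[\psi[x,y],\psi z]=\psi\hat\psi[[x,y],z]\), whose cyclic sum vanishes.
The algebra \(L^\psi\) is perfect.  By Lemma~\ref{lem:maximal}, a maximal ideal
\(I\) of \(L^\psi\) satisfies \(\psi(I)=I\).  It is thus a proper
\(\psi\)-stable ideal of \(L\), and so \(I=0\).
\end{proof}

\subsection{Invariant forms and the Jacobi identity}

If \(\kappa\) is an invariant form, then \(\Phi(x,y,z)=\kappa([x,y],z)\) is
alternating.  Let \(\FF(A)\) be the space of trilinear forms obtained in this
way.  An alternating trilinear form \(\Phi\) belongs to \(\FF(A)\) precisely
when
\begin{equation}\label{eq:factor}
 \sum_i[x_i,y_i]=0\quad\Longrightarrow\quad\sum_i\Phi(x_i,y_i,\,\cdot\,)=0 .
\end{equation}

The next lemma is the classical pair symmetry of a curvature tensor.  The same
device is used in differential geometry for Codazzi and curvature-compatible
tensors; see Mantica and Molinari \cite[Lemma~2.2]{MM}.

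\begin{lemma}\label{lem:pair}
If \(\varphi\in\HomLie(A)\) and \(\Phi\in\FF(A)\), then
\begin{equation}\label{eq:pair}
 \Phi([x,y],\varphi z,\varphi w)=\Phi([z,w],\varphi x,\varphi y)
 \qquad(x,y,z,w\in A).
\end{equation}
In particular, every invariant form on a perfect Lie algebra is symmetric.
\end{lemma}

\begin{proof}
The left-hand side is \(R(x,y,z,w)=\kappa([[x,y],\varphi z],\varphi w)\).  It is
skew in \(x,y\) and in \(z,w\).  Its cyclic sum \(C(x,y,z,w)\) over the first
three arguments vanishes by the Hom--Jacobi identity.  Expanding and using the
two skew-symmetries, we find
\[
\begin{split}
 &C(x,y,z,w)-C(x,y,w,z)-C(z,w,x,y)+C(z,w,y,x)\\
 &\qquad=2R(x,y,z,w)-2R(z,w,x,y).
\end{split}
\]
This proves \eqref{eq:pair}.  For a Lie algebra we may take \(\varphi=\id\), and
\eqref{eq:pair} becomes \(\kappa([z,w],[x,y])=\kappa([x,y],[z,w])\).
\end{proof}

Consequently, a simple Lie algebra with a non-zero invariant form is quadratic.

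\begin{proposition}\label{prop:lie}
Let \(A\) be simple with a non-zero invariant form, and let
\(\varphi\in\HomLie(A)\) be bijective.  Then \(x*y=\varphi^{-1}[x,y]\) is a Lie
bracket, and \(\varphi\) is an isotopy of \(L=(A,*)\) onto itself.  Thus
\(A=L^\varphi\).
\end{proposition}

\begin{proof}
Let \(\Phi\in\FF(A)\), and suppose that \(\sum_i[x_i,y_i]=0\).  Since \(A\) is
perfect, \eqref{eq:pair} gives
\(\sum_i\Phi(\varphi x_i,\varphi y_i,\,\cdot\,)=0\).  By \eqref{eq:factor}, the
form \((x,y,z)\mapsto\Phi(\varphi x,\varphi y,\varphi z)\) again lies in
\(\FF(A)\).

Put
\[
 N=\{x\in A\mid\Phi(x,A,A)=0\text{ for all }\Phi\in\FF(A)\},
\]
and let \(x\in N\).  The preceding paragraph and the surjectivity of \(\varphi\)
show that \(\varphi x\in N\).  The right-hand side of \eqref{eq:pair} then
vanishes, so \([x,y]\in N\) for every \(y\).  Hence \(N\) is an ideal.  As \(A\)
is perfect and has a non-zero invariant form, \(\FF(A)\neq0\).  Therefore
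\(N=0\).

If \(\sum_i[\varphi x_i,\varphi y_i]=0\), then \eqref{eq:factor} and
\eqref{eq:pair} give \(\sum_i[x_i,y_i]\in N=0\).  There is thus a linear map
\(\theta\colon A\to A\) with \(\theta[\varphi x,\varphi y]=[x,y]\).  It is
surjective, and hence bijective.  Now
\[
 \theta[[x,y],\varphi z]=\theta[\varphi(x*y),\varphi z]=[x*y,z]
 =\varphi\bigl((x*y)*z\bigr).
\]
Summing cyclically gives the Jacobi identity for \(*\).  Finally,
\(\varphi x*\varphi y=\varphi^{-1}\theta^{-1}\varphi(x*y)\).
\end{proof}

\section{Isotopies of perfect Lie algebras}\label{sec:perfect}

The Lie algebra of Proposition~\ref{prop:lie} is perfect and has no non-trivial
\(\varphi\)-stable ideal.  To exploit this, we need ideals that every isotopy
respects.  We show that the maximal ideals will do.

For a Lie algebra \(L\), let \(\EE(L)\) be the space of all \(E\in\End(L)\) such
that
\begin{equation}\label{eq:E}
 [E[x,y],z]+[E[y,z],x]+[E[z,x],y]=0\qquad(x,y,z\in L).
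\end{equation}
Let \(\psi\colon L\to L'\) be an isotopy of Lie algebras, and put
\(E_\psi=\psi^{-1}\hat\psi\).  Then
\begin{equation}\label{eq:Epsi}
 [\psi x,\psi y]=\psi E_\psi[x,y],\qquad
 [[\psi x,\psi y],\psi z]=\hat\psi[E_\psi[x,y],z].
\end{equation}
The Jacobi identity in \(L'\) gives \(E_\psi\in\EE(L)\).  If
\(E_\psi=\lambda\id\), then \(\lambda^{-1}\psi\) is an isomorphism.

We use the following part of \cite[Theorem~1.1]{SZZ}.  Recall that the
Zassenhaus algebra \(W(1;n)\) consists of the derivations \(f\partial\) of the
divided-power algebra \(\OO(1;n)\), with
\([f\partial,g\partial]=(fg'-gf')\partial\).

\begin{theorem}[Sun--Zhang--Zhu]\label{thm:SZZ}
Let \(S\not\simeq\mathfrak{sl}_2\) be a simple Lie algebra.  If \(S=W(1;n)\),
then \(\HomLie(S)\) consists of the maps \(f\partial\mapsto uf\partial\) with
\(u\in\OO(1;n)\).  If \(S\) is not a Zassenhaus algebra, then
\(\HomLie(S)=\K\id_S\).
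\end{theorem}

\begin{lemma}\label{lem:skew}
Let \(S\) be a simple Lie algebra, and let \(F\in\End(S)\) satisfy
\([Fx,y]=[Fy,x]\) for all \(x,y\).  Then \(F=0\).
\end{lemma}

\begin{proof}
Suppose first that \(S=\mathfrak{sl}_2\), with Killing form \(\kappa\).  The
expression \(\kappa([Fx,y],z)\) is symmetric in \(x,y\) and skew in \(y,z\).  It
therefore vanishes, and \(F=0\).

Now let \(S\not\simeq\mathfrak{sl}_2\).  We have
\([[x,y],Fz]=[[x,Fz],y]-[[y,Fz],x]\).  Since \([x,Fz]\) is symmetric in \(x,z\),
the cyclic sum of the right-hand side is zero.  Hence \(F\in\HomLie(S)\).  Every
map listed in Theorem~\ref{thm:SZZ} satisfies \([Fx,y]+[x,Fy]=2F[x,y]\).  The
left-hand side vanishes by hypothesis, so \(F=0\).
\end{proof}

\begin{proposition}\label{prop:permute}
An isotopy \(\psi\) of a perfect Lie algebra \(L\) onto itself permutes the
maximal ideals of \(L\).
\end{proposition}

\begin{proof}
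Let \(I\) be a maximal ideal, and let \(\pi\) be the projection onto the simple
algebra \(S=L/I\).  Fix \(z\in I\) and put \(Fx=\pi E_\psi[x,z]\).  Applying
\(\pi\) to \eqref{eq:E} gives
\[
 [Fy,\pi x]=[Fx,\pi y]\qquad(x,y\in L).
\]
For \(y\in I\), this says that \(Fy\) is central in \(S\), and hence zero.  So
\(F\) induces an endomorphism of \(S\), which vanishes by Lemma~\ref{lem:skew}.
Thus \(E_\psi[L,I]\subseteq I\), and \eqref{eq:Epsi} shows that \(\psi(I)\) is
an ideal.

Choose a maximal ideal \(J\supseteq\psi(I)\).  The same argument for
\(\psi^{-1}\) shows that \(\psi^{-1}(J)\) is a proper ideal.  It contains \(I\),
so \(\psi(I)=J\).
\end{proof}

\begin{corollary}\label{cor:sum}
Let \(\psi\) be an isotopy of a Lie algebra \(L\) onto itself, and suppose that
\(L^\psi\) is simple.  Then \(L\) is a direct sum of simple ideals, which
\(\psi\) permutes cyclically.
\end{corollary}

\begin{proof}
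The algebra \(L\) is perfect, and each \(\psi\)-stable ideal of \(L\) is an
ideal of \(L^\psi\).  By Proposition~\ref{prop:permute}, the maximal ideals of
\(L\) therefore have zero intersection.  Choose a minimal family
\(I_1,\ldots,I_m\) of them with zero intersection, and put
\(S_i=\bigcap_{j\neq i}I_j\).  Then \(L=S_i\oplus I_i\) for each \(i\), so the
embedding \(L\to\prod_iL/I_i\) is onto and \(L=\bigoplus_iS_i\).  Each \(S_i\)
is the intersection of all maximal ideals but one.  Hence \(\psi\) permutes the
\(S_i\).  The sum over an orbit is an ideal of \(L^\psi\), so there is only one
orbit.
\end{proof}

\section{Isotopies of simple Lie algebras}\label{sec:simple}

We use the Block--Wilson--Premet--Strade classification \cite{BW,PS}, together
with the description of associated graded algebras in \cite[Chapter~6]{Strade},
as recorded in \cite[Section~7]{SZZ}.  A simple Lie algebra \(S\) is classical,
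or is a Melikian or Zassenhaus algebra, or has a finite descending Lie
filtration \((S_{(i)})\) for which \(G=\gr S\) satisfies one of
\begin{equation}\label{eq:types}
\begin{gathered}
 G=W(m;\uln)\quad(m\geqslant2),\qquad
 S(m;\uln)^{(1)}\subseteq G\subseteq S(m;\uln)\quad(m\geqslant3),\\
 H(2r;\uln)^{(2)}\subseteq G\subseteq H(2r;\uln),\qquad
 K(2r+1;\uln)^{(1)}\subseteq G\subseteq K(2r+1;\uln).
\end{gathered}
\end{equation}
Here \(r\geqslant1\), the gradings are the standard ones, and the smallest
algebra in each case is a simple ideal of \(G\).  In characteristic zero only
the classical algebras occur.  We call \(S\) a \emph{Hamiltonian algebra in two
variables} if the third case holds with \(r=1\).

\begin{theorem}\label{thm:rigid}
Let \(S\) be a simple Lie algebra other than \(\mathfrak{sl}_2\), a Zassenhaus
algebra, or a Hamiltonian algebra in two variables.  Then
\[
 \EE(S)=\K\id_S.
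\]
Hence every isotopy from \(S\) to a Lie algebra is a scalar multiple of an
isomorphism.
\end{theorem}

In characteristic zero this also follows from results of Leger and
Luks~\cite{LL}, as used in \cite[Section~2]{MZ}.  Our argument treats all
families at once.

\subsection{Two-dimensional tori}

Let \(G\) be a Lie algebra with a simple ideal \(G'\) such that
\(\Cent_G(G')=0\).  Let \(\hh\subseteq G'\) be a two-dimensional abelian
subalgebra acting diagonally on \(G\).  Write \(G^\beta\) for the weight space
of \(\beta\in\hh^*\), and put \(G_*=\bigoplus_{\beta\neq0}G^\beta\subseteq G'\).
For \(\beta\neq0\), let \(G(\beta)\) be the sum of the \(G^\gamma\) with
\(\gamma\notin\K\beta\).

If \(h\) spans \(\ker\beta\), then \(G=\Cent_G(h)\oplus G(\beta)\).  The second
summand is non-zero and is stable under the first.  It follows that
\(G(\beta)+[G(\beta),G(\beta)]\) is a non-zero ideal contained in \(G'\).
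Therefore
\begin{equation}\label{eq:generate}
 G'=G(\beta)+[G(\beta),G(\beta)],\qquad\Cent_G(G(\beta))=0.
\end{equation}

\begin{lemma}\label{lem:torus}
Let \(F\colon G_*\to G\) be linear.  Assume that the following hold for all
non-zero weights \(\beta,\gamma\) and all \(a\in G^\beta\), \(b\in G^\gamma\),
\(h\in\hh\).
\begin{enumerate}
\item[\textup{(a)}] If \(\beta(h)=0\), then \([h,Fa]=0\).
\item[\textup{(b)}] If \(\beta(h)=1\) and \(\gamma(h)=0\), then
\([Fa,b]=[h,F[a,b]]\).
\end{enumerate}
Then \(F\) is multiplication by a scalar.
\end{lemma}

\begin{proof}
By (a), the weights occurring in \(Fa\) lie in \(\K\beta\).  Let
\(\gamma\notin\K\beta\).  The weights on the left of (b) lie in
\(\gamma+\K\beta\), and those on the right lie in \(\K(\beta+\gamma)\).  These
lines meet only in \(\beta+\gamma\).  Hence each component of \(Fa\) of weight
other than \(\beta\) centralises \(G(\beta)\), and vanishes by
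\eqref{eq:generate}.  So \(F\) preserves the weight spaces, and (b) becomes
\begin{equation}\label{eq:commute}
 F[a,b]=[Fa,b]\qquad\text{if \(\beta,\gamma\) are linearly independent.}
\end{equation}
Subtracting an eigenvalue, we may assume that \(N=\ker F\neq0\).  We must show
that \(N=G_*\).

Let \(a\in N^\beta=N\cap G^\beta\) and \(b\in G^\gamma\), with \(\gamma\neq0\).
If \(\gamma\notin\K\beta\), then \([a,b]\in N\) by \eqref{eq:commute}.  Suppose
that \(\gamma\in\K\beta\).  For a weight vector \(c\in G(\beta)\), the case just
treated gives
\[
 [[a,b],c]=[[a,c],b]+[a,[b,c]]\in N.
\]
If \(\beta+\gamma\neq0\), then \([F[a,b],c]=F[[a,b],c]=0\), so \([a,b]\in N\) by
\eqref{eq:generate}.

If \(\beta+\gamma=0\), put \(u=[a,b]\).  We have seen that
\([u,G(\beta)]\subseteq N\).  By \eqref{eq:generate}, each remaining weight
space of \(G_*\) is spanned by brackets \([c,c']\) of weight vectors in
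\(G(\beta)\).  The weights of \(c\) and \(c'\) are independent, since their sum
is a non-zero multiple of \(\beta\).  Hence
\([u,[c,c']]=[[u,c],c']+[c,[u,c']]\in N\), and \([u,G_*]\subseteq N\).

Thus \(N+\sum_\beta[N^\beta,G^{-\beta}]\) is stable under \(\ad G_*\).  Since
\(G_*\) generates \(G'\), this subspace is a non-zero ideal of \(G'\).  It
equals \(G'\), and so \(N=G_*\).
\end{proof}

\subsection{Filtered algebras}

We pass to the associated graded algebra by taking principal symbols, as in
\cite[Section~2]{SZZ}.  There is one new difficulty.  The algebra \(\gr S\) need
not be perfect, and any map vanishing on its derived algebra satisfies
\eqref{eq:E}.  We therefore take the symbol only on the non-zero weight spaces.

\begin{proposition}\label{prop:filtered}
Let \(S\) be a simple Lie algebra with a finite descending Lie filtration.
Suppose that \(G=\gr S\) contains \(G'\) and \(\hh\) as above, with
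\(\hh\subseteq G_0\).  Suppose also that \(\hh\) contains a non-zero element
\([\bar e,\bar f]\), where \(\bar e,\bar f\in G_0\) have weights
\(\rho,-\rho\) and \(\rho\neq0\).  Then \(\EE(S)=\K\id_S\).
\end{proposition}

\begin{proof}
Choose an element of \(\hh\) that separates the finitely many sums of two
weights of \(G\), zero being counted as a weight.  Lift it to
\(h_0\in S_{(0)}\).  The generalised eigenspaces of \(\ad h_0\) give a
decomposition \(S=\bigoplus_\beta S^\beta\) compatible with the filtration, with
\(\gr S^\beta=G^\beta\) and \([S^\beta,S^\gamma]\subseteq S^{\beta+\gamma}\).
Write \(S^\beta_{(i)}=S^\beta\cap S_{(i)}\).

Let \(E\in\EE(S)\), and let \(d\) be an integer such that
\begin{equation}\label{eq:degree}
 E(S^\beta_{(i)})\subseteq S_{(i+d)}
 \qquad\text{for all \(i\) and all \(\beta\neq0\).}
\end{equation}
Then \(E\) induces a map \(F\colon G_*\to G\) of degree \(d\).

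\smallskip\noindent\textbf{Brackets of weight zero.}
We claim that
\begin{equation}\label{eq:zero}
 E[S^\gamma_{(i)},S^{-\gamma}_{(j)}]\subseteq S_{(i+j+d)}\qquad(\gamma\neq0).
\end{equation}
Let \(u=E[a,b]\), with \(a\in S^\gamma_{(i)}\) and \(b\in S^{-\gamma}_{(j)}\).
If \(c\in S^\beta_{(k)}\) and \(\beta\notin\K\gamma\), then \([b,c]\) and
\([c,a]\) have non-zero weights.  So \eqref{eq:E} and \eqref{eq:degree} give
\([u,c]\in S_{(i+j+k+d)}\).  If \(u\notin S_{(i+j+d)}\), its leading term is
therefore a non-zero element of \(\Cent_G(G(\gamma))\).  This contradicts
\eqref{eq:generate}.

\smallskip\noindent\textbf{The symbol is scalar.}
Condition (b) of Lemma~\ref{lem:torus} is the leading term of \eqref{eq:E} for
lifts of \(h,a,b\) of weights \(0,\beta,\gamma\), since all three inner brackets
have non-zero weight.

For (a), complete \(\bar h'=[\bar e,\bar f]\) to a basis \(\bar h,\bar h'\) of
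\(\hh\).  Choose lifts \(h\in S^0_{(0)}\), \(e\in S^\rho_{(0)}\) and
\(f\in S^{-\rho}_{(0)}\), and put \(h'=[e,f]\).  Then
\[
 [h,h']=\bigl[[h,e]-\rho(\bar h)e,\,f\bigr]
       +\bigl[e,\,[h,f]+\rho(\bar h)f\bigr]
\]
lies in \([S^\rho_{(1)},S^{-\rho}_{(0)}]+[S^\rho_{(0)},S^{-\rho}_{(1)}]\).  By
\eqref{eq:zero}, \(E[h,h']\in S_{(d+1)}\).  The leading term of \eqref{eq:E} for
\(h,h'\) and a lift of a homogeneous \(a\in G^\beta\) is therefore
\[
 [Fa,\ \beta(\bar h')\bar h-\beta(\bar h)\bar h']=0 .
\]
The second argument spans \(\ker\beta\), which proves (a).  Hence \(F\) is
multiplication by some \(\lambda\in\K\), and \(\lambda=0\) unless \(d=0\).

\smallskip\noindent\textbf{Conclusion.}
The map \(E-\lambda\id_S\) lies in \(\EE(S)\) and satisfies \eqref{eq:degree}
with \(d+1\) in place of \(d\).  Now \eqref{eq:degree} holds for all
sufficiently negative \(d\).  After subtracting a scalar from \(E\), it thus
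holds for every \(d\), and so does \eqref{eq:zero}.  Then \(E\) vanishes on all
\(S^\gamma\) and \([S^\gamma,S^{-\gamma}]\) with \(\gamma\neq0\).  These
subspaces span a non-zero ideal of \(S\), so \(E=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
We verify the hypotheses of Proposition~\ref{prop:filtered}.  For a classical or
Melikian algebra, take \(S_{(0)}=S\) and \(S_{(1)}=0\).  In the classical case
the rank is at least two.  Let \(\hh\) be spanned by two adjacent simple
coroots.  They are independent because their Cartan matrix has determinant
\(1\), \(2\) or \(3\), and each is the bracket of two opposite root vectors.

In the other cases, use the standard realisations of
\cite[Sections~5 and~6]{SZZ} and the following elements.
\[
\begin{array}{l|l|l}
 \text{type}&\text{basis of }\hh&\bar e,\ \bar f\\ \hline
 W,\ \text{Melikian}&x_1\partial_1,\ \ x_2\partial_2
   &x_1\partial_2,\ \ x_2\partial_1\\
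 S&x_1\partial_1-x_2\partial_2,\ \ x_2\partial_2-x_3\partial_3
   &x_1\partial_2,\ \ x_2\partial_1\\
 H,\ r\geqslant2&D_H(q_1p_1),\ \ D_H(q_2p_2)
   &D_H(q_1^{(2)}),\ \ D_H(p_1^{(2)})\\
 K&D_K(q_1p_1),\ \ D_K(t)&D_K(q_1^{(2)}),\ \ D_K(p_1^{(2)})
\end{array}
\]
Each element of \(\hh\) is a diagonal linear vector field, and so acts
diagonally.  In each row, \([\bar e,\bar f]\) lies in \(\hh\) and acts on
\(\bar e\) by \(\pm2\).  For the algebras in \eqref{eq:types}, let \(G'\) be the
simple ideal displayed there.  The centraliser of \(G_{-1}\) in \(G\) is
\(G_{-2}\) in type \(K\) and \(G_{-1}\) otherwise \cite[Section~5]{SZZ}.  It lies
in \(G'\), so \(\Cent_G(G')=0\).  This proves that \(\EE(S)=\K\id_S\), and the
last assertion follows from \eqref{eq:Epsi}.
\end{proof}

\subsection{The exceptional algebras}

The bracket \(\Lambda^2\mathfrak{sl}_2\to\mathfrak{sl}_2\) is bijective, so
every linear bijection of \(\mathfrak{sl}_2\) is an isotopy.  The Zassenhaus
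algebras are excluded from Theorem~\ref{thm:main} by the following well-known
fact.

\begin{lemma}\label{lem:zassenhaus}
In characteristic \(p>3\), the algebra \(W(1;n)\) is not quadratic.
\end{lemma}

\begin{proof}
Put \(e_i=x^{(i+1)}\partial\) for \(-1\leqslant i\leqslant s=p^n-2\), so that
\([e_0,e_i]=ie_i\).  Let \(\kappa\) be a symmetric invariant form.  For
\(i\geqslant1\),
\[
 \kappa(e_{s-1},e_i)=\kappa([e_{-1},e_s],e_i)=\kappa(e_{-1},[e_s,e_i])=0.
\]
For \(i=-1,0\), the eigenvalues of \(\ad e_0\) on \(e_{s-1}\) and \(e_i\) have
sum \(-4\) or \(-3\), so again \(\kappa(e_{s-1},e_i)=0\).  Hence \(\kappa\) is
degenerate.
\end{proof}

\begin{remark}\label{rem:block}
The Hamiltonian exception is necessary.  Let
\(\OO=\K[t_1,t_2]/(t_1^p-1,t_2^p-1)\), and define \(\{f,g\}\) by
\(df\wedge dg=\{f,g\}\,(t_1t_2)^{-1}dt_1\wedge dt_2\).  Thus
\(\{t^a,t^b\}=(a_1b_2-a_2b_1)t^{a+b}\) for \(a,b\in\mathbb F_p^2\).  The Block
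algebra \(S=\OO/\K\) is simple~\cite{Block} and has the invariant form
\(\kappa(t^a,t^b)=\delta_{a+b,0}\), where \(a,b\neq0\).  No bracket involves
\(t^0\), so \(\sum_i[f_i,g_i]=0\) in \(S\) if and only if
\(\sum_idf_i\wedge dg_i=0\).  Hence every automorphism \(\psi\) of the
commutative algebra \(\OO\) induces an isotopy of \(S\).  For
\(\psi(t_1)=t_1\) and \(\psi(t_2)=2t_2-1\), the elements
\([\psi t_1,\psi t_2]=2t_1t_2\) and \(\psi[t_1,t_2]=2t_1t_2-t_1\) are not
proportional.  This isotopy is therefore not a multiple of an automorphism.
\end{remark}

\section{Simple Hom--Lie algebras not isotopic to Lie algebras}
\label{sec:families}

In this section \(\K\) is an arbitrary field.

\subsection{The construction}

We work on the dual space.  Linear maps \(\delta\colon V\to\Lambda^2V\) and
\(\alpha\colon V\to V\) define a bracket \(\delta^*\) and a map
\(\varphi=\alpha^*\) on \(A=V^*\).  Define \(d\colon\Lambda^2V\to\Lambda^3V\) by
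\[
 d(f\wedge g)=\delta f\wedge\alpha g-\delta g\wedge\alpha f.
\]
Pairing the Hom--Jacobi expression with \(f\in V\) gives the trilinear form
\(d\delta f\).  Hence \(\varphi\in\HomLie(A)\) if and only if \(d\delta=0\).
The ideals of \(A\) are the annihilators of the subspaces \(Z\subseteq V\) with
\(\delta Z\subseteq\Lambda^2Z\).

A \emph{datum} consists of a finite-dimensional space \(M=M_1\oplus M_2\) with
projections \(\pi_1,\pi_2\), an operator \(T\in\GL(M)\) with
\(TM_1\subseteq M_2\), and a vector \(v\in M_2\) that lies in no proper subspace
stable under \(T\) and \(\pi_1\).  Given a datum, let \(V_0\) have basis
\(x,y,z,s,c,a,t\), and put
\[
 V=V_0\oplus M=\K x\oplus U\oplus W,\qquad
 U=\langle a,c\rangle\oplus M_1,\qquad
 W=\langle y,z,s,t\rangle\oplus M_2 .
\]
Define \(\alpha\) and \(\delta\) on \(V_0\) by
\begin{equation}\label{eq:table}
\begin{array}{c|ccccccc}
 f&x&y&z&s&c&a&t\\ \hline
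 \alpha f&x+y&x+z&s&c+v&a+x&t&a\\
 \delta f&x\wedge y&z\wedge x&s\wedge x&y\wedge c+v\wedge x
   &a\wedge z&x\wedge t&y\wedge a
\end{array}
\end{equation}
and on \(M\) by
\begin{equation}\label{eq:onM}
 \alpha m=Tm,\qquad\delta m=x\wedge D_1m+y\wedge D_2m,
\end{equation}
where \(D_1=\pi_2T(\pi_1-\pi_2)\) and \(D_2=\pi_1T\).  Denote the resulting
algebra by \(A(M)\).

Since \(\pi_1T\pi_1=0\), we have
\begin{equation}\label{eq:D}
 D_1-D_2=T(\pi_1-\pi_2),\qquad D_1M=M_2,\qquad D_2M=M_1.
\end{equation}
As \(D_1-D_2\) is invertible, \(\delta M=(x\wedge M_2)\oplus(y\wedge M_1)\).
Together with \eqref{eq:table}, this shows that \(\delta\) maps \(V\)
bijectively onto
\[
 B=(x\wedge W)\oplus(y\wedge U)\oplus\K(a\wedge z).
\]
We shall also use
\(B_0=\langle x,a\rangle\wedge\langle y,z\rangle=\delta\langle x,y,c,t\rangle\).

\begin{proposition}\label{prop:homjacobi}
The map \(\alpha^*\) is a bijective Hom--Lie structure on \(A(M)\).
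\end{proposition}

\begin{proof}
The map \(\alpha\) is bijective on \(M\), and by \eqref{eq:table} it is
surjective on \(V/M\).  It remains to prove that \(dB=0\).

For \(w=y,z,s,t\) and \(w=m\in M_2\), the element \(\delta w+x\wedge\alpha w\)
equals, respectively,
\[
 0,\qquad0,\qquad\alpha x\wedge c,\qquad\alpha x\wedge a,\qquad
 \alpha x\wedge\pi_1Tm .
\]
Since \(\delta x=x\wedge\alpha x\), it follows that
\[
 d(x\wedge w)=-(\delta w+x\wedge\alpha w)\wedge\alpha x=0\qquad(w\in W).
\]
The element \(\delta u-x\wedge\alpha u\) is zero for \(u\in\K a\oplus M_1\), and
equals \(a\wedge\alpha y\) for \(u=c\).  Since \(\delta y=-x\wedge\alpha y\), we
obtain
\[
 d(y\wedge u)=-(\delta u-x\wedge\alpha u)\wedge\alpha y=0\qquad(u\in U).
\]
Finally, \(d(a\wedge z)=x\wedge t\wedge s-s\wedge x\wedge t=0\).
\end{proof}

\begin{proposition}\label{prop:simple}
The algebra \(A(M)\) is absolutely simple and is not isotopic to a Lie algebra.
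\end{proposition}

\begin{proof}
\textbf{Simplicity.}
A datum remains a datum after extension of scalars, so it suffices to prove
simplicity.  Let \(Z\neq0\) satisfy \(\delta Z\subseteq\Lambda^2Z\).  For
\(f\in Z\), every contraction of \(\delta f\) with a linear functional lies in
\(Z\).

Suppose that \(x\notin Z\).  Then \(y\notin Z\), since \(\delta y=z\wedge x\).
Put \(C=\langle x,y,z,a\rangle\).  For \(f\in Z\), write
\(\delta f=x\wedge w+y\wedge u+\nu\,a\wedge z\), with \(w\in W\) and \(u\in U\).
Contraction with a functional \(\xi\) vanishing on \(C+U\) gives
\(\xi(w)x\in Z\).  Hence \(w\in W\cap(C+U)=\langle y,z\rangle\).  Functionals
vanishing on \(C+W\) show in the same way that \(u\in\K a\).  Thus
\(\delta Z\subseteq B_0\), and \(Z\subseteq\langle x,y,c,t\rangle\).  Now
\[
 0\neq\delta Z\subseteq\Lambda^2Z\cap\Lambda^2C=\Lambda^2(Z\cap C),
 \qquad Z\cap C\subseteq\langle x,y\rangle .
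\]
This forces \(x\in Z\), a contradiction.

So \(x\in Z\).  Reading \eqref{eq:table} from left to right, we find that \(Z\)
contains \(V_0\) and \(v\).  If \(m\in Z\cap M_i\), then \eqref{eq:onM} shows
that \(\pi_1Tm\) and \(\pi_2Tm\) lie in \(Z\).  Hence
\((Z\cap M_1)\oplus(Z\cap M_2)\) is stable under \(T\) and \(\pi_1\).  It
contains \(v\), so it equals \(M\), and \(Z=V\).

\smallskip\noindent\textbf{Isotopy.}
An isotopy to a Lie algebra would give a Lie bracket on \(V^*\) whose dual map
\(d_0\) is a bijection from \(V\) to \(B\).  Extend \(d_0\) to an antiderivation
of \(\Lambda V\).  The Jacobi identity says that \(d_0B=0\).  In particular,
\[
 d_0x\wedge w=x\wedge d_0w\qquad(w\in W).
\]
The \(3\)-vector \(x\wedge d_0x\) is thus annihilated by exterior multiplication
with \(W\).  As \(\dim W\geqslant4\), it is zero.  Hence \(d_0x=x\wedge w_0\)
for some \(w_0\in W\), and the displayed equation gives
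\(w_0\wedge w\in B+x\wedge V\).  This subspace meets \(\Lambda^2W\) trivially.
So \(w_0\wedge W=0\), whence \(d_0x=0\), contrary to the injectivity of
\(d_0\).
\end{proof}

\subsection{Isomorphisms}

\begin{proposition}\label{prop:iso}
The algebras \(A(M)\) and \(A(M')\) are isomorphic if and only if the data \(M\)
and \(M'\) are isomorphic.
\end{proposition}

\begin{proof}
Isomorphic data clearly give isomorphic algebras.  Conversely, let
\(g\colon V\to V'\) be a linear bijection with
\(\delta'g=(\Lambda^2g)\delta\).  We show that \(gV_0=V_0\) and that the induced
map \(\bar g\colon M\to M'\) is an isomorphism of data.  Both claims may be
checked over the algebraic closure of \(\K\).

\smallskip\noindent\textbf{Decomposable elements of \(B\).}
Put \(P=\K x\oplus U\), and regard \(B\subseteq P\wedge W\) as a space of
matrices.  Their non-zero entries lie in row \(x\), in column \(y\), or in
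position \((a,z)\).  The decomposable elements are the matrices of rank at most
one, and the support of such a matrix is a product of a set of rows and a set of
columns.  The decomposable elements therefore form a variety with three
irreducible components: \(x\wedge W\), \(y\wedge P\), and a quadric cone
spanning \(B_0\).  Since \(\dim M_1\leqslant\dim M_2\), we have
\(\dim P<\dim W\).  So \(\Lambda^2g\) maps each component to its counterpart.
It follows that \(gx\in\K x\), that \(gy\in\K y\), and that \(\Lambda^2g\)
preserves \(B_0\).

The two-dimensional subspaces of the quadric are \(f\wedge\langle y,z\rangle\)
with \(f\in\langle x,a\rangle\), and \(f\wedge\langle x,a\rangle\) with
\(f\in\langle y,z\rangle\).  Each determines its common factor \(f\) up to a
scalar.  Hence \(g\) preserves \(\langle x,a\rangle\cup\langle y,z\rangle\), and
so preserves each of these two planes.

\smallskip\noindent\textbf{The action on \(V_0\).}
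Write \(gx=\lambda x\) and \(ga=\mu a+\eta x\), where \(\lambda\mu\neq0\).  We
apply \(\delta'g=(\Lambda^2g)\delta\) to the basis vectors and use the
injectivity of \(\delta'\).  The vectors \(x\), \(y\) and \(t\) give
\[
 gy=y,\qquad gz=\lambda^{-1}z,\qquad gt=\mu t-\eta x.
\]
The vector \(a\) gives \(\mu\,x\wedge t+\eta\,x\wedge y=\lambda\mu\,x\wedge t\),
so \(\eta=0\) and \(\lambda=1\).  The vectors \(c\) and \(z\) now give
\(gc=\mu c\) and \(gs=s+\nu x\) for some \(\nu\).  Thus \(gV_0=V_0\).  Finally,
\(s\) gives
\[
 y\wedge c+v'\wedge x+\nu\,x\wedge y=\mu\,y\wedge c+gv\wedge x,
\]
and therefore \(\bar gv=v'\).

\smallskip\noindent\textbf{The action on \(M\).}
The subspace \(Q=gM\) satisfies \(\delta'Q\subseteq x\wedge Q+y\wedge Q\).  For
\(f\in V'\), the coefficient of \(a\wedge z\) in \(\delta'f\) is the coefficient
of \(c\) in \(f\).  So no element of \(Q\) involves \(c\), and no element of
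\(\delta'Q\) involves \(y\wedge c\).  The coefficient of \(y\wedge c\) in
\(\delta'f\) is that of \(s\) in \(f\), so no element of \(Q\) involves \(s\).
By \eqref{eq:table}, \(\delta'(gm-\bar gm)\in\Lambda^2V_0\) for \(m\in M\).

Reducing \(\delta'gm=(\Lambda^2g)\delta m\) modulo \(\Lambda^2V_0\), we obtain
\(D_i'\bar g=\bar gD_i\) for \(i=1,2\).  By \eqref{eq:D}, it follows that
\(\bar gM_i=M_i'\) and \(T'\bar g=\bar gT\).
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:lie}, \(A=L^\psi\), where \(L\) is a Lie algebra and
\(\psi=\varphi\) is an isotopy of \(L\).  By Corollary~\ref{cor:sum}, \(L\) is a
direct sum of simple ideals \(S_i\) with \(\psi S_i=S_{i+1}\).  As \(S_i\) is
perfect, also \(\hat\psi S_i=S_{i+1}\), so each restriction \(\psi_i\) is an
isotopy.

The algebra \(L\) is isotopic to \(A\), and so has a non-zero invariant form.
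This form is symmetric by Lemma~\ref{lem:pair}.  Distinct simple ideals are
orthogonal, so the form is non-zero on some \(S_i\).  Since the \(S_i\) are
isotopic, they are all quadratic.

The pair \((L,\psi)\) is unique because the bracket of \(L\) is
\(\varphi^{-1}[x,y]\).  Conversely, by Lemma~\ref{lem:twist}, every pair as in
the theorem gives a simple algebra \(L^\psi\) with the bijective Hom--Lie
structure \(\psi\).  It has a non-zero invariant form because it is isotopic to
\(L\).

If Theorem~\ref{thm:rigid} applies to some \(S_i\), then \(\psi_i\) is a
multiple of an isomorphism and \(S_{i+1}\simeq S_i\).  Going round the cycle
gives (iii).  Otherwise, by Lemma~\ref{lem:zassenhaus}, each \(S_i\) is
\(\mathfrak{sl}_2\) or a Hamiltonian algebra in two variables.  The latter have
dimension at least \(p^2-2\), and the \(S_i\) all have the same dimension.
Hence (i) or (ii) holds.
\end{proof}

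\begin{proof}[Proof of Corollary~\ref{cor:cartan}]
Theorem~\ref{thm:main} shows that (a) implies (c), and (c) clearly implies (b).
A Lie algebra isotopic to \(A\) is non-zero and perfect, so its Killing form is
non-zero by Cartan's solvability criterion.  Transporting this form to \(A\)
shows that (b) implies (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
Given a cyclic triple \((X,Y,v)\) of size \(k\), put \(M_1=M_2=\K^k\) and
\[
 T(m_1,m_2)=(Ym_2,\ m_1+Xm_2),
\]
and regard \(v\) as an element of \(M_2\).  Then \(T\) is invertible and
\(TM_1\subseteq M_2\).  A subspace stable under \(T\) and \(\pi_1\) has the form
\(N_1\oplus N_2\), with \(YN_2\subseteq N_1\subseteq N_2\) and
\(XN_2\subseteq N_2\).  If it contains \(v\), it is all of \(M\).  So \(M\) is a
datum.  An isomorphism between two such data acts by the same matrix on \(M_1\)
and \(M_2\), because \(T(m_1,0)=(0,m_1)\).  It is therefore the same as a
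simultaneous conjugation of the triples.  For \(n=2k+7\), set
\(A_n(X,Y,v)=A(M)\).

For \(n=2k+8\), adjoin a vector \(e\) to \(M_2\), put \(Te=e+v\), and take \(e\)
as the distinguished vector.  This gives a datum \(M^+\).  It determines
\(v=Te-e\), and hence determines \(M\) as the smallest stable subspace containing
\(v\).  Set \(A_n(X,Y,v)=A(M^+)\).

In both cases, (i)--(iii) follow from Propositions~\ref{prop:homjacobi},
\ref{prop:simple} and~\ref{prop:iso}.  Finally, fix a nilpotent Jordan block
\(X\) and a cyclic vector \(v\) for it.  Only the identity matrix commutes with
\(X\) and fixes \(v\).  Hence the algebras \(A_n(X,Y,v)\), with
\(Y\in\GL_k(\K)\), are pairwise non-isomorphic.
\end{proof}

\end{document}
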